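# Constructing Fast, Exact Two-Qubit Gates from an Excited-State Resonance in Clock-Transition Nanomagnet Dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clock transition protects a molecular spin qubit by removing its magnetic moment, which also removes the first-order level shift needed to entangle two such qubits. In the Cr₇Mn dimer scheme of Collett *et al.*, a CNOT gate therefore takes about 1 μs and has a coherent error of up to 0.6%. We show that first-order coupling can be recovered at zero field through a resonance between two excited states of the dimer. We construct square-pulse sequences that realize every two-qubit gate exactly within the rotating-wave approximation. With the same anisotropies, exchange strengths and peak rf amplitude, and one ring turned by 90°, the CNOT takes 59 ns. This is below a lower bound that we derive for all sequences of tones at the qubit frequencies, including cross resonance. For exchange $J$, drive strength $\Omega\lesssim J$ and small detuning $d$ from the resonance, the gate time scales as $1/\Omega+(J+|d|)/J^2$, and we prove that this scaling is optimal.

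---

A quantum processor needs qubits that interact strongly with each other and weakly with everything else. Molecular nanomagnets are attractive candidates because both kinds of interaction can be adjusted by synthesis. Their sensitivity to field noise is reduced at clock transitions, as observed in HoW₁₀ [1] and in the $S=1$ ring Cr₇Mn [2,3].

Collett, Santini, Carretta and Friedman showed that a heterodimer of Cr₇Mn rings forms a two-qubit system in which every transition is a clock transition [4]. Their CNOT uses a level shift of second order in the exchange. It requires 924 ns of free evolution, and its simulated fidelity is 99.4–99.94% without decoherence. The Hahn-echo coherence time at the clock transition has since been measured to be about 1 μs [3], so speed is a central obstacle. Preliminary reports describe an 85 ns sequence of 99.5% fidelity, without stating the coupling, and explore single-pulse gates [5]. An electrically controlled gate for HoW₁₀ pairs takes several microseconds and moves away from the clock point [6]. Cross resonance and selective darkening [7] also apply to the dimer, but at a rate reduced by the ratio of the exchange to the difference in qubit frequencies.

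Here we obtain a gate whose speed is first order in the exchange by using the $m=0$ level of each ring. Excited levels were proposed as a resource for molecular rings in Ref. [8]. The closest precedents for our mechanism are the microwave-activated gates of fluxonium qubits [9] and the Förster-resonant gate of Rydberg atoms [10]. We also borrow the synchronization of Rabi cycles [9,11] and phase control by jumps of the drive phase [12]. Our contributions are the identification of the resonance in the Cr₇Mn dimer, an exact gate for any detuning from it and for unequal matrix elements, and matching limits on the gate time. All numbers quoted for our gates come from the formulas below; no simulations were performed.

We use the zero-field Hamiltonian of Ref. [4], $\mathscr H=\mathscr H_1+\mathscr H_2+\mathscr H_J$, with

$$
\mathscr H_i=-D_iS_{iz}^2+E_i(S_{ix}^2-S_{iy}^2),\qquad 
\mathscr H_J=\sum_{p,q}J_{pq}S_{1p}S_{2q}. \tag{1}
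$$

The components refer to each ring's own axes, and $J$ denotes the overall size of the exchange. We set $\hbar=1$ and quote numerical values as ordinary frequencies. Each ring has clock states $|\pm\rangle$ at $-D_i\pm E_i$ and a state $|0\rangle$ at zero energy. The logical states $|{\downarrow\downarrow}\rangle,\dots,|{\uparrow\uparrow}\rangle$ are the eigenstates of $\mathscr H$ that derive from $|{--}\rangle,\dots,|{++}\rangle$. In a frame rotating at the qubit frequencies, their free evolution is generated by $\zeta|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|$, where $\zeta$ is second order in $J$.

It is convenient to use the Cartesian states defined by $S_p|p\rangle=0$. Up to phases, $|x\rangle=|-\rangle$, $|y\rangle=|+\rangle$ and $|z\rangle=|0\rangle$. In this basis $\mathscr H$ is real and the spin matrices are imaginary and antisymmetric. Every nondegenerate level of the dimer thus has zero moment, whatever the exchange tensor. This is the known protection by time reversal [13].

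The green and purple rings have $D_1=21$, $E_1=1.9$, $D_2=16.5$ and $E_2=2.6$ GHz [4]. Our starting observation is that the detuning

$$
d=(D_1-E_1)-(D_2+E_2) \tag{2}
$$

vanishes for these nominal values: both $|{+0}\rangle$ and $|{0-}\rangle$ lie at $-19.1$ GHz. They are coupled by $J_{xy}$, which is generically nonzero for misaligned rings but absent from the diagonal tensor simulated in Ref. [4]. The two states form a doublet of splitting $2K$, with $K\simeq\sqrt{J_{xy}^2+d^2/4}$. The splitting is first order in the exchange, yet neither member has a moment.

The radiation couples through $\mathscr H_{\rm rf}=g\mu_B\vec B(t)\cdot(\vec S_1+\vec S_2)$. We limit the summed amplitude of all tones to $B$ and define $\Omega=g\mu_BB/2$. For $B=10$ G, $\Omega=14$ MHz. We use three linearly polarized tones, one at a time:

- Tones at 3.8 and 5.2 GHz rotate qubits 1 and 2. Each drives two lines, separated by $\zeta$, with matrix elements $m_\downarrow$ and $m_\uparrow$ that depend on the other qubit. The difference between these elements is the single-qubit error caused by $J_{zz}$ in Ref. [4].
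- A tone near $D_2-E_2=13.9$ GHz connects $|a\rangle=|{\downarrow\uparrow}\rangle$ to $|A\rangle\simeq|{-0}\rangle$, and connects $|b\rangle=|{\uparrow\uparrow}\rangle$ to both members of the doublet.

All other lines involving an occupied level are detuned by at least $\Delta\simeq1.4$ GHz. As in Ref. [4], we drop those lines and the counter-rotating terms. "Exact" will mean exact in this rotating-wave approximation (RWA). The retained matrix elements can be taken real, and we assume that $m_\downarrow$, $m_\uparrow$ and the $a$–$A$ element are of order one. Rotations about a qubit's $Z$ axis are made by shifting the phases of later pulses [14].

We will repeatedly need the propagator of a two-level system with coupling $h$ and upper-level detuning $\delta$. With $\sigma_z=+1$ on the lower level and $W=\sqrt{h^2+\delta^2/4}$, it is

$$
U(t)=e^{-i\delta t/2}\,e^{i\alpha\sigma_z/2}e^{-i\beta\sigma_x/2}e^{i\alpha\sigma_z/2}, \tag{3}
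$$

$$
\sin\frac\beta2=\frac hW\sin Wt,\qquad e^{i\alpha}\cos\frac\beta2=\cos Wt+\frac{i\delta}{2W}\sin Wt .
$$

A drive phase $\phi$ conjugates $U$ by $e^{-i\phi\sigma_z/2}$.

We first construct the controlled-phase gate $\mathrm{diag}(1,1,1,e^{i\Phi})$ for arbitrary $\Phi$. Let the doublet line nearer to the $a$–$A$ line be detuned from it by $\chi$. Up to shifts of order $J^2/\Delta$,

$$
|\chi|=K-\frac{|d|}{2}=\frac{J_{xy}^2}{K+|d|/2}. \tag{4}
$$

We assume $0<|\chi|\le K$, which holds whenever the $a$–$A$ line lies between the doublet lines. Measure rotating-frame energies from the near level $|n\rangle$. The far level $|f\rangle$ is then at $F=\pm2K$, and the block containing $|b\rangle$ is

$$
\mathscr H_b=x|b\rangle\langle b|+F|f\rangle\langle f|+\big(h_n|n\rangle\langle b|+h_f|f\rangle\langle b|+{\rm h.c.}\big). \tag{5}
$$

The carrier frequency sets $x$. The $a$–$A$ line has coupling $h_a$ and detuning $\delta=-\chi-x$. Write $G^2=h_n^2+h_f^2$.

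Suppose that the eigenvalues of Eq. (5) satisfy

$$
\lambda_f-\lambda_n=N(\lambda_b-\lambda_n) \tag{6}
$$

for an integer $N$. A pulse of length $\tau=2\pi/|\lambda_b-\lambda_n|$ then acts on the whole block as a multiple of the identity, *independently of the drive phase*. The drive phases are therefore free to steer the $a$–$A$ line.

Apply $k$ such pulses with phases $\phi_{j+1}=\phi_j-2\alpha$. The $\sigma_z$ factors between consecutive rotations in Eq. (3) cancel. If $\beta=\pi/k$, the train exchanges $|a\rangle$ and $|A\rangle$ exactly. Now repeat the train with every phase advanced by $\varphi$. The state $|a\rangle$ returns with a phase $-\varphi+{\rm const}$, while the other three logical states return with phases independent of $\varphi$. Every $\Phi$ is thus obtained, with no leakage, in a time

$$
t_\Phi=2k\tau. \tag{7}
$$

It remains to satisfy Eq. (6) and $\beta=\pi/k$ together. Let $N$ be the integer nearest $-F/\chi$, and set $y=F/N$. Then $|N|\ge2$ and $|y+\chi|\le|y|/4$. Restrict the amplitude so that $G,h_a\le|y|/24$, and consider the interval $|x-y|\le|y|/8$.

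By Weyl's inequality, $\lambda_n$, $\lambda_f$ and $\lambda_b$ lie within $G$ of $0$, $F$ and $x$. The function

$$
u(x)=N(\lambda_b-\lambda_n)-(\lambda_f-\lambda_n)
$$

therefore differs from $N(x-y)$ by at most $3|N|G\le|Ny|/8$, so it has a root in the interval. Its derivative is $Nw_b-(N-1)w_n-w_f$, where $w_j$ is the weight of $|b\rangle$ in eigenvector $j$ and the weights sum to one. Since $\lambda_b$ is at least $5|y|/6$ from both $0$ and $F$, we have $1/w_b\le1+1/400$. The derivative never vanishes, so the root is unique and continuous in the amplitude.

At this root, $|\lambda_b-\lambda_n|$ lies between $19|y|/24$ and $29|y|/24$, and $|\delta|\le3|y|/8$. These bounds give $W\tau<\pi/2$, and Eq. (3) then gives $\beta\ge h_a\tau$. Evaluate $\beta$ at the largest allowed amplitude and choose $k=\lceil\pi/\beta\rceil$. Because $\beta$ goes continuously to zero with the amplitude, some allowed amplitude gives $\beta=\pi/k$. This adjustment changes $\tau$ by at most a factor $29/19$. Since $k\le\pi/(h_a\tau)+1$,

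$$
t_\Phi=O\!\left(\frac1\Omega+\frac1{|\chi|}\right), \tag{8}
$$

uniformly in $d$.

Near resonance $N=2$, and much larger amplitudes are allowed. Measure energies from the center of the doublet, whose levels $\pm K$ have couplings $h_\pm$. The eigenvalues are equally spaced when one of them, $\mu$, is a third of the trace. This places $|b\rangle$ at $3\mu$. The secular equation and the trace of the squared Hamiltonian give

$$
2\mu=\frac{h_+^2}{K-\mu}-\frac{h_-^2}{K+\mu},\qquad 
\tau=\frac{2\pi}{\sqrt{K^2+G^2+3\mu^2}}. \tag{9}
$$

For $G\le K/2$, the difference of the two sides of the first equation has slope at least $14/9$ on $|\mu|\le K/4$, and magnitude at most $K/4$ at $\mu=0$. It again has a unique, continuous root.

The gate keeps its clock protection while the drive is on. Within the RWA, the only matrix element of a static stray field that survives is the one between the two doublet levels. It forms an imaginary antisymmetric perturbation $V$ of the real matrix $\mathscr H_b$, and it is unaffected by the drive phase. Its first-order effect during one pulse is proportional to

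$$
\int_0^\tau e^{i\mathscr H_bt}\,V\,e^{-i\mathscr H_bt}\,dt=0. \tag{10}
$$

In the eigenbasis of $\mathscr H_b$, the diagonal elements vanish because the eigenvectors are real. The others vanish because they oscillate through a whole number of periods.

We next build the CNOT so that the error due to $J_{zz}$ cancels. Tune the target's tone to resonance for control state $\downarrow$. Apply a pulse of length $t_p$, then the controlled-phase gate, then the same pulse with its phase advanced by $\pi$.

For control $\downarrow$, the second pulse undoes the first, whatever the value of $m_\downarrow$. For control $\uparrow$, Eq. (3) applies with $h=\Omega m_\uparrow$ and $\delta=\zeta$. Up to a phase, the target undergoes

$$
e^{i\alpha\sigma_z/2}\exp\!\Big[-\tfrac i2(\Phi-2\alpha)(\sigma_z\cos\beta+\sigma_y\sin\beta)\Big]e^{i\alpha\sigma_z/2}. \tag{11}
$$

Choose $\Phi=\pi+2\alpha$ and $\beta=\pi/2$, which is possible when $|\zeta|\le2\Omega|m_\uparrow|$. Equation (11) becomes proportional to $e^{i\alpha\sigma_z/2}\sigma_ye^{i\alpha\sigma_z/2}=\sigma_y$. A common shift of the two pulse phases turns $\sigma_y$ into $\sigma_x$, and a $Z$ rotation of the control removes the remaining phase. The result is an exact CNOT of duration $t_\Phi+2t_p$, with $t_p\simeq\pi/(4\Omega|m_\uparrow|)$.

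The same sequence gives any controlled $Q\in SU(2)$. Write

$$
e^{-i\alpha\sigma_z/2}Qe^{-i\alpha\sigma_z/2}=q_0-i\vec q\cdot\vec\sigma .
$$

The continuous function $|q_z|\sin\beta-|\vec q_\perp|\cos\beta$ of $t_p$ is nonpositive at $\beta=0$ and nonnegative at $\beta=\pi/2$. At a zero, the rotation axis has the polar angle required by Eq. (11). The common pulse phase then sets its azimuth, and $\Phi$ sets the rotation angle.

One preceding pulse, of area at most $\pi$, can produce any desired rotation for control $\downarrow$. The controlled gate then corrects the result for control $\uparrow$. We thus obtain every *multiplexor*, a gate that applies an independently chosen target unitary for each control state. These include the exact single-qubit gates. By the cosine–sine decomposition, every two-qubit unitary is a product of three multiplexors with alternating targets [15], so all are realized exactly.

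For a concrete comparison we keep the exchange of Ref. [4],

$$
\mathscr H_J=J_\perp(S_{1x}S_{2x}+S_{1y}S_{2y})+J_{zz}S_{1z}S_{2z},\qquad J_\perp=100\ {\rm MHz},
$$

now written in common axes, and turn ring 2 by 90° about $z$. This sends $E_2\to-E_2$ and gives $|J_{xy}|=J_\perp$ in the rings' own axes. For distinct $p,q,r$,

$$
S_{1r}S_{2r}=|pq\rangle\langle qp|-|pp\rangle\langle qq|+{\rm h.c.},
$$

so the Hamiltonian separates into four blocks:

| States | Diagonal energies (GHz) | Couplings |
|---|---|---|
| $xy\ (\downarrow\downarrow)$, $yx\ (\uparrow\uparrow)$ | $-42.0,\ -33.0$ | $J_{zz}$ |
| $xx\ (\downarrow\uparrow)$, $yy\ (\uparrow\downarrow)$, $zz$ | $-36.8,\ -38.2,\ 0$ | $-J_{zz}$ between $xx$ and $yy$; $-J_\perp$ from each to $zz$ |
| $xz\ (A)$, $zx$ | $-22.9,\ -13.9$ | $J_\perp$ |
| $yz$, $zy$ (doublet) | $-19.1,\ -19.1$ | $J_\perp$ |

Thus $K=100$ MHz and $\zeta\simeq0.53$ MHz. The logical states have mixing angles given by $\tan2\epsilon=J_{zz}/(4.5\ {\rm GHz})$ and $\tan2\theta\simeq(J_{zz}+0.27\ {\rm MHz})/(0.7\ {\rm GHz})$, where the small addition is the coupling through $zz$. For qubit tones polarized along $z$,

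$$
m^{(1)}_{\downarrow,\uparrow}\simeq\cos(\theta-\epsilon)\mp\sin(\theta+\epsilon),\qquad
m^{(2)}_{\downarrow,\uparrow}\simeq\cos(\theta+\epsilon)\pm\sin(\theta-\epsilon). \tag{12}
$$

For a 13.9 GHz tone polarized along $y$, $h_\pm=G(\cos\epsilon\pm\sin\epsilon)/\sqrt2$ and $h_a\simeq0.98\,G$, with $G\le\Omega$.

Take $J_{zz}=100$ MHz, the least favorable case in Ref. [4]. The levels $A$, $a$ and $b$ shift by $-1.11$, $+6.87$ and $+1.11$ MHz. Equation (9) gives $\mu\simeq0.02$ MHz, so $\delta\simeq-6.9$ MHz. At full amplitude Eq. (3) gives $\sin(\beta/2)\simeq0.75>1/\sqrt2$, so $k=2$ is possible. It is reached at $G\simeq12.9$ MHz, where $\tau=9.92$ ns and $t_\Phi=39.7$ ns.

With $m^{(2)}_\uparrow=0.937$ we have $t_p=9.5$ ns, and **the CNOT takes 59 ns**. Any multiplexor takes at most 76 ns, and any two-qubit gate at most 230 ns. These times use the $\pi/2$-pulse length of 8.9 ns implied by $\Omega=14$ MHz. Reference [4] quotes about 18 ns at 10 G; with that calibration, $k=4$ and our CNOT takes about 120 ns.

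Far from resonance a simpler sequence, analogous to the interaction gate of Jaksch *et al.* [12], is faster in practice. Apply two resonant $\pi$ pulses to the $a$–$A$ line, each of length $t_\pi$, separated by a delay $t$ and differing in phase by $\varphi$. The state $|a\rangle$ returns with amplitude $-e^{-i\varphi}$.

Let the first pulse take $|b\rangle$ to a state with components $(\psi_b,\psi_n,\psi_f)$, with energies measured from $|b\rangle$. Its propagator is a symmetric matrix, so $|b\rangle$ returns with amplitude

$$
\psi_b^2+\psi_n^2e^{-i(\varphi+\chi t)}+\psi_f^2e^{-i(\varphi+\chi_ft)},\qquad \chi_f=\chi+F .
$$

Choosing $\varphi=2\arg\psi_n-2\arg\psi_b-\chi t$ aligns the first two terms. The amplitude is then within $2|\psi_f|^2$ of $e^{2i\arg\psi_b}$. If the far line is dark, the gate is exact, and Eq. (3) gives

$$
\Phi=-\chi(t+t_\pi)-\zeta(t+2t_\pi). \tag{13}
$$

Otherwise, integrating $i\dot\psi_f=\chi_f\psi_f+h_f\psi_b$ by parts gives $|\psi_f|\le(2+Gt_\pi)|h_f/\chi_f|$. For the turned dimer with $J_{zz}=0$ and $|d|=0.5$ or 1 GHz, the CNOT takes roughly 60 or 90 ns, with $2|\psi_f|^2<10^{-3}$. The resonance therefore need not be accurate.

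Equation (13) also applies to the unturned Hamiltonian of Ref. [4]. With parallel axes and polarization along $x$, the line to $|{0-}\rangle$ is dark. At $J_{zz}=100$ MHz, the levels $|{+0}\rangle$, $b$, $A$ and $a$ shift by $-1.92$, $+0.81$, $-2.63$ and $+7.11$ MHz. Hence $\chi=7.0$ MHz and, with $\zeta=-0.54$ MHz, an exact CNOT takes about 120 ns. If both $J_{xy}$ and $J_{zz}$ vanish, this sequence gives no gain in speed.

We now ask how much faster any protocol could be, using the standard geometric approach to speed limits [16]. If the same initial state evolves under $H$ and under $H+H'$, the angle $\arccos|\langle\psi|\psi'\rangle|$ between the results is at most $\int\|H'\|\,dt$. A CNOT takes a product state to a Bell state, whose angle from every product state is at least $\pi/4$.

Consider first the four-level RWA model, driven at the two qubit frequencies with arbitrary amplitude and phase modulation. This class contains the scheme of Ref. [4], cross resonance and selective darkening. Let $\eta$ be the larger value of $|m_\uparrow-m_\downarrow|/2$ for the two qubits. The nonlocal part of the Hamiltonian has norm at most $|\zeta|/4+\Omega\eta$. The duration $T$ of a CNOT therefore obeys

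$$
T\ge\frac{\pi}{|\zeta|+4\Omega\eta}. \tag{14}
$$

For the turned dimer, only $S_z$ acts within the four levels and $\eta=\sin(\theta+\epsilon)$. At a summed amplitude of 10 G the comparison is as follows.

| $J_{zz}$ (MHz) | Ref. [4]: time, RWA fidelity | Bound (14) | This work: time, RWA fidelity |
|---|---|---|---|
| 0 | ≈1 μs, 99.94% | 918 ns | 58 ns, 100% |
| 50 | ≈1 μs, 99.8% | 175 ns | 58 ns, 100% |
| 100 | ≈1 μs, 99.4% | 97 ns | 59 ns, 100% |

Next allow all nine levels and any waveform, without the RWA. Since $\|\mathscr H_{\rm rf}\|\le4\Omega$ and a CNOT moves an eigenstate to an orthogonal one, $T\ge\pi/(8\Omega)$. Let $\kappa=O(J/\Delta)$ bound the angle between a logical superposition and its uncoupled counterpart. Taking $H'=\mathscr H_J$ gives $T\ge(\pi/4-2\kappa)/\|\mathscr H_J\|$.

A stronger bound holds off resonance. Because the monomers have no moment, $\mathscr H_J$ has no diagonal elements in the uncoupled eigenbasis. Let $d_0$ be the smallest energy difference between states that it connects. Define the anti-Hermitian matrix $R$ by $R_{ij}=(\mathscr H_J)_{ij}/(\mathscr E_i-\mathscr E_j)$ for connected states, and zero otherwise. The Frobenius norm gives $r\equiv\|R\|\le3\|\mathscr H_J\|/d_0$. Since $[\mathscr H_1+\mathscr H_2,R]=\mathscr H_J$,

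$$
e^{R}\mathscr He^{-R}=\mathscr H_1+\mathscr H_2+\int_0^1s\,e^{sR}[R,\mathscr H_J]e^{-sR}\,ds .
$$

The integral has norm at most $r\|\mathscr H_J\|$. The transformation changes the local operator $\mathscr H_{\rm rf}$ by at most $8r\Omega$, and moves any state by an angle of at most $r$. Therefore

$$
T\ge\frac{\pi/4-2\kappa-2r}{r\,(\|\mathscr H_J\|+8\Omega)}. \tag{15}
$$

When $|d|\ll\Delta$, we have $d_0=|d|$. We use Eq. (15) when $|d|$ exceeds a sufficiently large multiple of $J$, and the preceding bound otherwise. These bounds match Eqs. (4) and (8). For $J_{xy}\sim J$, $\Omega\lesssim J$ and $J,|d|\ll\Delta$, the shortest CNOT time thus scales as

$$
T_{\min}=\Theta\!\left(\frac1\Omega+\frac{J+|d|}{J^2}\right), \tag{16}
$$

where the upper bound is attained up to RWA corrections. Equation (15) also shows that under weak driving a near-resonance is *necessary* for a gate time of order $1/J$.

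The RWA corrections are bounded by integration by parts [17]. In the interaction picture of $\mathscr H$, let $H_{\rm k}$ and $H_{\rm d}$ be the kept and dropped terms, and set $\Sigma(t)=\int_0^tH_{\rm d}\,dt'$. The propagator changes by at most

$$
\max_t\|\Sigma\|\left[1+\int\big(2\|H_{\rm k}\|+\|H_{\rm d}\|\big)\,dt\right].
$$

For a fixed number of pulses of bounded area this is $O(\Omega/\Delta)$, so the infidelity is $O(\Omega^2/\Delta^2)$. In our example the largest dropped effect is off-resonant excitation of the control during the two target pulses, which Ref. [4] also omits. We estimate it at up to $(2\Omega/\Delta)^2=4\times10^{-4}$ per pulse. This estimate is not a bound on the total error.

To include decoherence, we extend the pure-dephasing model of Ref. [4] by assuming that all three coherences of each ring decay at the rate $1/T_2$. The dissipator for one ring is

$$
\frac1{3T_2}\sum_{j=1}^{2}\big(Z^j\rho Z^{-j}-\rho\big),\qquad Z={\rm diag}(1,e^{2\pi i/3},e^{4\pi i/3}).
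$$

The jumps are unitary and occur at a total rate $4/(3T_2)$ for the dimer. Keeping only the history with no jump shows that, within the RWA, every input state has fidelity

$$
\mathscr F\ge e^{-4T/3T_2}. \tag{17}
$$

For comparison, dephasing during a free evolution of length $t$ gives an average fidelity $[1+(1+e^{-t/T_2})^2]/5$. At $T_2=1$ μs, our CNOT has $\mathscr F>92\%$, whereas the 924 ns free evolution alone gives 59%. The coherence time needed for 99% falls from about 73 μs to at most 8 μs.

Like Ref. [4], this analysis concerns oriented dimers with known parameters. Real Cr₇Mn samples are orientationally disordered and have a broad distribution of $E$ [3], so $d=0$ should be read as a nominal value, and a calibrated subensemble would have to be addressed. The scheme also needs a third tone, and Eq. (17) assumes that coherences involving $|0\rangle$ last as long as those of the qubit. The resonance can be tested directly by looking for the splitting of the 13.9 GHz line at zero field. More generally, Eq. (16) gives a rule for synthesis: keep the qubit frequencies well apart, and match a pair of excited-state transitions. The dimer can then be entangled at a rate first order in the exchange while both qubits remain at their clock transitions.

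---

[1] M. Shiddiq *et al.*, Nature **531**, 348 (2016).

[2] C. A. Collett *et al.*, Magnetochemistry **5**, 4 (2019).

[3] G. Chen *et al.*, arXiv:2507.13714 (2025).

[4] C. A. Collett, P. Santini, S. Carretta, and J. R. Friedman, Phys. Rev. Research **2**, 032037(R) (2020); arXiv:2004.03635.

[5] C. Collett *et al.*, APS March Meeting 2019, abstract F38.5; A. Gardner and C. Collett, APS March Meeting 2021, abstract S39.7; R. Dalphin, B.A. thesis, Hamilton College (2024).

[6] A. Ullah, Z. Hu, J. Cerdá, J. Aragó, and A. Gaita-Ariño, arXiv:2204.09592 (2022).

[7] C. Rigetti and M. Devoret, Phys. Rev. B **81**, 134507 (2010); P. C. de Groot *et al.*, Nat. Phys. **6**, 763 (2010).

[8] F. Troiani, M. Affronte, S. Carretta, P. Santini, and G. Amoretti, Phys. Rev. Lett. **94**, 190501 (2005).

[9] K. N. Nesterov *et al.*, Phys. Rev. A **98**, 030301(R) (2018); Q. Ficheux *et al.*, Phys. Rev. X **11**, 021026 (2021).

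[10] D. Petrosyan, F. Motzoi, M. Saffman, and K. Mølmer, Phys. Rev. A **96**, 042306 (2017).

[11] X.-F. Shi, Phys. Rev. Applied **7**, 064017 (2017).

[12] D. Jaksch *et al.*, Phys. Rev. Lett. **85**, 2208 (2000); H. Levine *et al.*, Phys. Rev. Lett. **123**, 170503 (2019).

[13] See, e.g., L. Ratini *et al.*, arXiv:2504.06057 (2025).

[14] D. C. McKay *et al.*, Phys. Rev. A **96**, 022330 (2017).

[15] V. V. Shende, S. S. Bullock, and I. L. Markov, IEEE Trans. Comput.-Aided Design **25**, 1000 (2006).

[16] J. Anandan and Y. Aharonov, Phys. Rev. Lett. **65**, 1697 (1990). For coupled qubits, see S. Ashhab, P. C. de Groot, and F. Nori, Phys. Rev. A **85**, 052327 (2012).

[17] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).
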